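\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\diag}{\operatorname{diag}}

\title{Sharp thresholds for discontinuity of Lyapunov exponents beyond fiber bunching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the diagonal $SL(2,\R)$-cocycles over a Bernoulli shift studied by Bocker-Neto, Viana and Butler, we compute for all parameters how far the Lyapunov exponent can fall under H\"older small perturbations. Its lower limit is the exponent itself, exactly one third of it, or zero. We also determine exactly when these cocycles are limits of cocycles with zero exponents. This completes Butler's discontinuity theorem and answers the three questions raised with it.
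\end{abstract}
\maketitle

\section{Introduction}

Whether Lyapunov exponents depend continuously on a cocycle is largely a matter of regularity. Bochi proved that in the $C^0$ topology an $SL(2,\R)$-cocycle with positive exponent is a continuity point only if it is uniformly hyperbolic \cite{Boc}. In the H\"older topology over a hyperbolic base, Backes, Brown and Butler proved continuity at every fiber bunched cocycle \cite{BBB}. Without fiber bunching both behaviors occur. Irreducible locally constant cocycles are continuity points \cite{But2} (see also \cite{FM} for nonuniformly bunched cocycles), while Bocker-Neto and Viana found a family of diagonal cocycles which contains discontinuity points \cite{BV}. The purpose of this paper is to settle the behavior of that family for all values of its parameters.

Let $f$ be the left shift on $\Sigma=\{0,1\}^{\Z}$, with the metric $d(x,y)=2^{-\min\{|n|:\,x_n\neq y_n\}}$. Let $\mu_p$ be the Bernoulli measure in which the symbol $1$ has probability $p$. For $\alpha>0$ we give $C^\alpha(\Sigma,SL(2,\R))$ the topology of the norm
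\[
\|B\|_\alpha=\sup_x\|B(x)\|+\sup_{x\ne y}\frac{\|B(x)-B(y)\|}{d(x,y)^\alpha}.
\]
All limits of cocycles refer to this topology. We write $B^n(x)=B(f^{n-1}x)\cdots B(x)$ and $\la_+(B,\mu_p)=\lim\frac1n\int\log\|B^n\|\,d\mu_p$. For $\sigma>1$ the family in question is
\[
A_\sigma(x)=\begin{cases}\diag(\sigma^{-1},\sigma)&\text{if }x_0=0,\\ \diag(\sigma,\sigma^{-1})&\text{if }x_0=1.\end{cases}
\]
It is fiber bunched when $\sigma^2<2^\alpha$, and its exponent is $|2p-1|\log\sigma$. By symmetry, and since the exponent vanishes for $p=1/2$, we take $p>1/2$.

Bocker-Neto and Viana showed that $A_\sigma$ is a limit of cocycles with zero exponents when $\sigma^2>2^{4\alpha}$. Mamani and Saraiva \cite{MS} weakened this condition to $\sigma^2\ge2^{3\alpha}$. Butler \cite[Theorem 1.1]{But} proved that if $\sigma^{4p-2}\ge2^\alpha$, then every number in $(0,(2p-1)\log\sigma]$ is the exponent of locally constant cocycles arbitrarily near $A_\sigma$. He also remarked that his method gives discontinuity when $\sigma^2\geq2^{2\alpha}$. We prove the following.

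\begin{thm}\label{main}
Let $\alpha>0$, $\sigma>1$, $p\in(1/2,1)$ and $\la=(2p-1)\log\sigma$.
\begin{enumerate}
\item The number $\la_*=\liminf_{B\to A_\sigma}\la_+(B,\mu_p)$ is given by
\[
\la_*=\begin{cases}
\la&\text{if }\sigma^{4p-2}<2^\alpha\text{ and }\sigma^2<2^{2\alpha},\\
\la/3&\text{if }\sigma^{4p-2}<2^\alpha\text{ and }2^{2\alpha}\le\sigma^2<2^{3\alpha},\\
0&\text{if }\sigma^{4p-2}\ge2^\alpha\text{ or }\sigma^2\ge2^{3\alpha}.
\end{cases}
\]
Every $\kappa\in(\la_*,\la]$ is the exponent of locally constant cocycles arbitrarily near $A_\sigma$.
\item $A_\sigma$ is a limit of cocycles with $\la_+(\cdot,\mu_p)=0$ if and only if
\[
\sigma^2\ge2^{3\alpha}\quad\text{or}\quad\sigma^{4p-2}\ge2^{2\alpha}.
\]
These cocycles can then be taken locally constant.
\end{enumerate}
\end{thm}

Since $\la_+$ is upper semicontinuous, $A_\sigma$ is a continuity point exactly in the first case of (1). This case contains the whole range left open in \cite[Question 1]{But}. The third case is the exact range in which the conclusion of Butler's theorem holds. Its proof is just the combination of \cite{But} and \cite{MS}. What is new in (1) is the first two cases.

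Butler also asked whether approximation by zero exponents is possible arbitrarily near the fiber bunching inequality. For this family, part (2) shows that it is not. Both the necessity in (2) and the sufficiency of $\sigma^{4p-2}\ge2^{2\alpha}$ are new.

The lower bounds in (1) are a case of the next theorem.

\begin{thm}\label{lower}
Let $p\in(0,1)$, $\phi:\{0,1\}\to\R$ and $A(x)=\diag(e^{\phi(x_0)},e^{-\phi(x_0)})$. Suppose that $\la=\int\phi(x_0)\,d\mu_p$ satisfies $0<2\la<\alpha\log2$.
\begin{enumerate}
\item If $\max|\phi|<\alpha\log2$, or if $\phi\ge0$, then $A$ is a continuity point of $\la_+(\cdot,\mu_p)$.
\item If $2\max|\phi|<3\alpha\log2$, then $\liminf_{B\to A}\la_+(B,\mu_p)\ge\la/3$.
\end{enumerate}
\end{thm}

The choice $\phi(0)=0$, $\phi(1)=\log\sigma$ gives the cocycle $F_\sigma$ of \cite[Question 2]{But}. Saraiva \cite{Sar} proved that it is a discontinuity point in a logarithmic topology and recorded the H\"older case as open. By Theorem \ref{lower} it is a continuity point whenever $\sigma^{2p}<2^\alpha$. So that question has a positive answer for every $\sigma$.

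The thresholds have the following origin. A small perturbation can send the first coordinate axis to the second along a long word once $\sigma^2>2^{2\alpha}$. It can exchange the two axes once $\sigma^2>2^{3\alpha}$. Section \ref{constr} uses these moves to get the upper bounds. Section \ref{word} shows that below the thresholds neither move is possible without disturbing the axes along shorter words. Sections \ref{zero} and \ref{analysis} deduce the lower bounds from this. We borrow the nonuniform holonomies of Viana \cite{V08}. We also use, in a quantitative form, the principle from \cite{BV,BBB} that a loss of exponent forces the unstable direction to spend time near the stable direction of the limit.

\section{Parameters and Definitions}\label{defs}

Put $a=\alpha\log2$ and $\mu=\mu_p$. Throughout, $A=\diag(e^{\phi(x_0)},e^{-\phi(x_0)})$ has $\la=\int\phi\,d\mu>0$, and $B$ is a cocycle with $\e=\|B-A\|_\alpha$ small. The letters $C,c$ denote positive constants, independent of $B$ and of the lengths of words, which may vary between occurrences.

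Let $B_{t,t'}(x)=B^{t'-t}(f^tx)$ for $t\le t'$, and $B_{t',t}=B_{t,t'}^{-1}$. If $x$ and $x'$ agree on $(t-k,t+k)$ with $k\geq1$, then
\begin{equation}\label{holder}
\|B(f^tx)-B(f^tx')\|\le\e e^{-ak}.
\end{equation}
We write $e_1,e_2$ for the basis vectors and for the axes they span. For a line $\xi$, let $|M\xi|$ be the norm of the restriction of $M$ to $\xi$. The distance $\rho(\xi,\xi')=|\sin\angle(\xi,\xi')|$ satisfies
\begin{equation}\label{det}
\rho(\xi,\xi')=|M\xi|\,|M\xi'|\,\rho(M\xi,M\xi'),\qquad M\in SL(2,\R).
\end{equation}
In particular, two lines which are strongly contracted by the same matrix are close.

Reversing time, inverting the cocycle and exchanging the axes preserves $A$ and $\mu$. We refer to this symmetry as \emph{time reversal}. The \emph{past} and the \emph{future} of $x$ are $x^-=x_{(-\infty,0)}$ and $x^+=x_{[0,\infty)}$.

\subsection*{Defects and holonomies}
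Fix $a'\in(0,a)$ and a bounded set $\mathcal U$ of cocycles containing $B$. For a word $w$, let $\Gamma(w)$ be the supremum of $2\log\|(B')^{|w|}(x)\|$ over $B'\in\mathcal U$ and over $x$ with $x_{[0,|w|)}=w$. It is subadditive under concatenation. The \emph{defects} of $x$ at time $k$ are
\[
D_k^-=\sup_{t\le k}\big(\Gamma(x_{[t,k)})-a'(k-t)\big),\qquad
D_k^+=\sup_{t\ge k}\big(\Gamma(x_{[k,t)})-a'(t-k)\big).
\]
They depend only on $x_{(-\infty,k)}$ and $x_{[k,\infty)}$ respectively, and $D^-_{k+1}\le D_k^-+C$. Replacing $x_{(-\infty,i)}$ by the past of a point $y$, where $i\le k$, increases $D_k^-$ by at most $D_0^-(y)$.

\begin{lem}\label{LD}
If $2\la_+(A',\mu)<\vartheta$ and $\mathcal U$ is a small enough neighborhood of the cocycle $A'$, then $\mu(\Gamma(x_{[0,n)})>\vartheta n+u)\le Ce^{-c(n+u)}$ for all $n,u\ge0$. In particular the defects have exponential tails if $\vartheta=a'$.
\end{lem}

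\begin{proof}
Choose $k$ with $2\int\log\|(A')^k\|\,d\mu<\vartheta k$. By uniform continuity, $\int\Gamma(x_{[0,r)})\,d\mu<\vartheta r$ when $r$ is a large multiple of $k$ and $\mathcal U$ is small. Apply Chernoff's bound to the independent blocks of length $r$.
\end{proof}

Suppose that $x$ and $x'$ agree before time $j$ and have finite defects $D^-$. For $k\le j$ define the unstable holonomy $H_k^u(x,x')=\lim_{t\to-\infty}B_{t,k}(x')B_{t,k}(x)^{-1}$. By \eqref{holder}, the terms with indices $t$ and $t+1$ differ by at most $C\e\exp(\Gamma(x_{[t+1,k)})-a(j-t))$. Thus the limit exists, and for $t\le k$,
\begin{equation}\label{hol}
\|H^u_k(x,x')-B_{t,k}(x')B_{t,k}(x)^{-1}\|\le C\e\,e^{D_k^--a(j-k)-(a-a')(k-t)}.
\end{equation}
Taking $t=k$ bounds $\|H_k^u-I\|$. Holonomies compose, and $H^u_kB_{t,k}(x)=B_{t,k}(x')H_t^u$. Stable holonomies $H^s$ are defined by time reversal.

\subsection*{Frames}
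Fix a constant $C_0$ and a \emph{base point} $y$ with finite defects and $D_0^\pm(y)\le C_0$. Fix lines $E^1,E^2$ within $1/100$ of $e_1,e_2$. If $w$ is a word placed on $[i,j)$, let $\hat w$ be the point $y^-wy^+$, with $w$ in that position. For $k=1,2$ we transport $E^k$ from the left and from the right:
\[
L^k_t(w)=B_{i,t}(\hat w)H_0^u(y,f^i\hat w)E^k,\qquad
R^k_t(w)=B_{j,t}(\hat w)H_0^s(y,f^j\hat w)E^k.
\]
For small $\e$, the lines $L_i^k(w)$ and $R_j^k(w)$ are within $1/50$ of $e_k$. If $w$ is a prefix of $w'$, then
\begin{equation}\label{prefix}
L^k_t(w')=H_t^u(\hat w,\hat w')L^k_t(w)\qquad(t\le j).
\end{equation}
The same holds for $R^k$, suffixes and $H^s$.

Let $J^L_t(w)$ be the linear involution equal to $1$ on $L^1_t(w)$ and to $-1$ on $L^2_t(w)$. Define $J_t^R(w)$ likewise. The norm of such an involution is comparable to the reciprocal of the distance between its two lines.

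\section{Constructions}\label{constr}

In this section $A=A_\sigma$, and we prove the existence statements of Theorem \ref{main}. As in \cite{But}, the cases of equality follow from the strict ones by increasing $\sigma$ slightly. Put
\[
U(\delta)=\begin{bmatrix}1&\delta\\0&1\end{bmatrix},\qquad
V(\delta)=\begin{bmatrix}1&0\\\delta&1\end{bmatrix},\qquad
S_t(x)=\sum_{0\le j<t}\phi(x_j).
\]
A function bounded by $\delta$ and depending only on $x_{[-k,k]}$ has H\"older norm at most $3\delta e^{ak}$.

Each construction uses the cylinder $Z$ of the word $0^n1$ or $0^n1^n$, its first return time $\tau_Z$, and the normalized restriction $\mu_Z$ of $\mu$. These words do not overlap themselves, so the successive return words are independent and identically distributed. As $n\to\infty$, the law of $\mu(Z)\tau_Z$ tends to the exponential law of mean $1$ \cite{AV}. These variables have mean $1$ by Kac's formula, so they are uniformly integrable. The exponent of a cocycle is $\mu(Z)$ times the exponent of its first return cocycle.

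\subsection*{The case $\sigma^2>2^{2\alpha}$}
At each occurrence of $0^n1$, insert $V(\sigma^{-n})$ before the $n$ zeros and $U(-\sigma^{-n})$ after them. This is essentially the first step of Butler's construction. The resulting cocycle $B_n$ has $\|B_n-A\|_\alpha\le C\sigma^{-n}e^{an}\to0$. Its first return map is
\[
\diag(e^T,e^{-T})\begin{bmatrix}0&-1\\1&\sigma^n\end{bmatrix},\qquad T=S_{\tau_Z}-S_n.
\]
Expand a product of $k$ such matrices. Because of the zero entry, the logarithm of its norm is at most $C+k\log(2\sigma^n)+\Phi_k(T_1,\dots,T_k)$. Here
\[
\Phi_k=2M_k-\sum_{j\le k}T_j,\qquad M_k=\max_I\sum_{j\in I}T_j,
\]
and $I$ ranges over the subsets of $\{1,\dots,k\}$ with no two consecutive elements.

The function $\Phi_k$ is positively homogeneous and $1$-Lipschitz in each variable. By the law of large numbers and uniform integrability, $\mu(Z)T/\la$ can be coupled to an exponential variable of mean $1$ with $L^1$ error tending to $0$. Therefore
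\[
\limsup_n\la_+(B_n,\mu)\le\la\limsup_k\tfrac1k\,\mathbb E\,\Phi_k(W_1,\dots,W_k),
\]
where the $W_j$ are independent exponential variables of mean $1$.

The last quantity is known from the study of random independent sets \cite{GNS}, and we recall the computation. The increments $\Delta_k=M_k-M_{k-1}$ satisfy $\Delta_k=(W_k-\Delta_{k-1})^+$. By induction, $\Delta_k$ is exponential with probability $u_k$ and zero otherwise, where $u_k=1-u_{k-1}/2\to2/3$. Hence $\mathbb E\Phi_k/k\to1/3$, and $\limsup\la_+(B_n,\mu)\le\la/3$.

\subsection*{The case $\sigma^2>2^{3\alpha}$}
This case is due to Mamani and Saraiva \cite{MS}. At each occurrence of $0^n1^n$, insert $V(\delta)$ at both ends and $U(-\sigma^{-2n/3})$ in the middle, where $\delta=\sigma^{-4n/3}$. The perturbation has norm $O(\sigma^{-2n/3}e^{an})$. The product along the word is $V(\delta)U(-1/\delta)V(\delta)$, which is antidiagonal. The return maps are thus independent, identically distributed and antidiagonal. The law of large numbers, applied to pairs of them, shows that the exponent is zero.

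\subsection*{Intermediate values}
In either construction, multiply the parameters of all the shears by $t\in[0,1]$. The resulting cocycles stay near $A$ and depend on a fixed finite set of coordinates. Among such cocycles the exponent is continuous \cite{BBB}, so all intermediate values occur. Together with Butler's theorem, this proves the upper bounds and the last assertion in Theorem \ref{main}(1).

\subsection*{The case $\sigma^{4p-2}>2^{2\alpha}$}
Here $\la>a$. We will produce an invariant line with zero growth. Choose $a_1\in(a,\la)$ and $\beta\in(0,1)$ with $a_1-2\beta>(1+\beta)a$. Let $A'$ be obtained from $A$ by placing a small fixed number $h>0$ in the upper right corner. Constants may now depend on $h$. It suffices to approximate $A'$.

Let $Z$ be the cylinder of $0^n1^n$. The upper right entry of $(A')^t$ is $e^{S_t}b_t$, where
\[
b_t=h\sum_{0\le j<t}e^{-S_j-S_{j+1}}.
\]
On $Z$ we have $b_t\ge c\sigma^{2n}$ for $t\ge2n$. For $x\in Z$, let $\tau(x)$ be the first $t\ge2n$ at which one of the following holds:
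\begin{itemize}
\item $x_{[t,\infty)}$ begins with the first $\min(2n,\lceil\beta t\rceil)$ letters of $0^n1^n$;
\item $S_t<a_1(t-2n)-\beta n$;
\item $t\ge\mu(Z)^{-2}$.
\end{itemize}
Then $\tau\le\tau_Z$, and the event $\tau=t$ depends only on $x_{[0,t+\lceil\beta t\rceil)}$. The first rule stops before $\tau_Z$ with probability at most $Cnp^{2\beta n}$. The other two do so with probability tending to $0$, by $a_1<\la$ and by Markov's inequality respectively. Uniform integrability now gives $\mu(Z)\int(\tau_Z-\tau)\,d\mu_Z\to0$. Consequently
\[
u:=-\frac{\int(S_{\tau_Z}-S_\tau)\,d\mu_Z}{\int\tau\,d\mu_Z}\longrightarrow0.
\]

Modify $A'$ along the orbit of each $x\in Z$ by inserting $V(\delta)$ before the first $\tau$ steps and $V(\delta')$ after them, where
\[
\delta=\frac{e^{u\tau-S_\tau}-1}{b_\tau},\qquad\delta'=-e^{-u\tau-S_\tau}\delta.
\]
Then $V(\delta')(A')^\tau V(\delta)e_1=e^{u\tau}e_1$. The first return map is upper triangular, and the logarithm of its first entry is $u\tau+S_{\tau_Z}-S_\tau$. This has mean zero, so the new cocycle has zero exponents. It is locally constant because $\tau$ is bounded.

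It remains to bound the perturbation. For $2n\le t\le\tau$, the second rule and $\log\sigma>a_1$ give
\[
e^{-S_t}\le Ce^{\beta t/2},\qquad \sigma^{-2n}e^{-S_t}\le Ce^{-(a_1-\beta/2)t}.
\]
Once $|u|\le\beta$, both $|\delta'|$ and $|\delta+1/b_\tau|$ are therefore at most $Ce^{-(a_1-2\beta)\tau}$. Moreover
\[
\frac1{b_\tau}=\frac1{b_{2n}}-\sum_{t\ge2n}1_{\{\tau>t\}}\Big(\frac1{b_t}-\frac1{b_{t+1}}\Big).
\]
The first term is at most $C\sigma^{-2n}$, and the term with index $t$ is at most $C\sigma^{-4n}e^{-2S_t}$. So the perturbation is a sum over $t\ge2n$ of functions of size $O(e^{-(a_1-2\beta)t})$ which depend only on the coordinates within $(1+\beta)t+1$ of the origin. By the choice of $\beta$, its H\"older norm tends to $0$. This proves the sufficiency in Theorem \ref{main}(2).

\section{Analysis of a long word}\label{word}

\begin{prop}\label{rigid}
Suppose that $2\max|\phi|<3a$ or $\phi\ge0$. Given $a',\mathcal U,C_0$, there are $\eta,C_1,n_0>0$ such that the following holds for small $\e$. Let $W$ be a word placed on $[I_0,I_1)$, where $I_0<0$ and $n_0\le n<I_1$. Assume that $D_0^-(\hat W),D_n^+(\hat W)\le\eta n$. Assume also that every subword $w$ of $W_{[I_0,n)}$ or of $W_{[0,I_1)}$ satisfies
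\begin{equation}\label{clean}
\|J_t^L(w)-J_t^R(w)\|\le e^{-an}
\end{equation}
at all times $t$ between its endpoints, inclusive. Then the frames of $W$ satisfy
\[
\max\{\rho(L_0^1,R_0^2),\rho(L_0^2,R_0^1)\}\ge e^{-C_1n}.
\]
If $\max|\phi|<a$ or $\phi\ge0$, then $\rho(L_0^1,R_0^2)\ge e^{-C_1n}$.
\end{prop}

\begin{proof}
Suppose first that $\phi\ge0$. On slopes in $[-1,1]$, each value of $B$ then acts with Lipschitz constant at most $1+C\e$. We show by induction on $t\in[I_0,0]$ that $L_t^1(w)$ has slope in $[-1/2,1/2]$ for every prefix $w$ of $W$ ending at or after $t$.

Compare $w$ with $W_{[I_0,t)}$, whose slope at time $t$ is in $[-1/4,1/4]$ by \eqref{clean}. At time $I_0$ the two slopes differ by $O(\e e^{-a(t-I_0)})$. By \eqref{holder} and the induction hypothesis, at time $t$ they differ by at most $C\e\sum_k(1+C\e)^ke^{-ak}<1/4$. This completes the induction. The reversed argument on $[0,I_1]$ puts $R_0^2(W)$ in the corresponding cone about $e_2$, which proves this case.

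Now suppose that $2\max|\phi|<3a$. Choose $s$ with $\max(a,2\max|\phi|)<s<3a$, and with $s<2a$ if $\max|\phi|<a$. We may assume $\|B\|^2\le e^s$. Choose $b$ with
\[
\max(0,s-2a)<b<\min(a,s-a).
\]
The number $\eta$ will be small in terms of $a,s,b$.

\emph{Step 1: the size of the involutions.} Call $w=W_{[i',j')}$ a \emph{segment} if $i'\in\{I_0\}\cup[0,n]$ and $j'\in[0,n]\cup\{I_1\}$. Write $[i,j]=[i',j']\cap[0,n]$. Every segment other than $W$ satisfies \eqref{clean}.

Every segment has $\|J_i^L(w)\|\le Ce^{2\eta n}$. This is clear if $i'\ge0$. If $i'=I_0$, then $J_0^L(W_{[I_0,0)})$ is bounded by \eqref{clean}, and $J_0^L(w)$ is its conjugate by a holonomy of norm $O(e^{\eta n})$.

Let the segment $w$ be a prefix of a segment $w'$. Suppose that $\|J_t^L(w)\|\le Qe^{b(t-i)}$ on $[i,j]$, with $Q\ge e^{4\eta n}$. Put $d_t=\|J^L_t(w')-J^L_t(w)\|$. By \eqref{hol}, \eqref{prefix} and \eqref{holder},
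\[
d_i\le CQe^{-a(j-i)},\qquad d_{t+1}\le e^sd_t+CQe^{b(t-i)-a(j-t)}.
\]
Since $a+b<s$, it follows that
\begin{equation}\label{diff}
d_t\le CQe^{s(t-i)-a(j-i)}\qquad(i\le t\le j).
\end{equation}

Let $Q_k\ge e^{4\eta n}$ be the least number such that
\begin{equation}\label{size}
\|J_t^L(w)\|,\ \|J^R_t(w)\|\le Q_ke^{b\min(t-i,\,j-t)}\qquad(i\le t\le j)
\end{equation}
for all segments $w\neq W$ with $j-i\le k$. Then $Q_0\le Ce^{4\eta n}$. Let $j-i=k\geq1$. If $t-i\le k/2$, use \eqref{diff} to compare $w$ with its prefix ending at $j-1$, and use \eqref{clean} to pass from $J^L$ to $J^R$. For the other $t$, reverse time. We get
\[
Q_k\le Q_{k-1}\big(1+Ce^{-(a-(s-b)/2)k}\big).
\]
Since $s-b<2a$, we conclude that $Q_n\le Ce^{4\eta n}$.

Label the segments $W_{[0,n)}$, $W_{[0,I_1)}$, $W_{[I_0,n)}$, $W$ by $00,01,10,11$. For $k=0,1$ and $0\le t\le n$, the estimate \eqref{diff} and its reverse give
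\begin{equation}\label{square}
\begin{aligned}
\|J_t^{L,k1}-J_t^{L,k0}\|&\le Ce^{4\eta n+st-an},\\
\|J_t^{R,1k}-J_t^{R,0k}\|&\le Ce^{4\eta n+s(n-t)-an}.
\end{aligned}
\end{equation}

\emph{Step 2: the case $s<2a$.} Take $t=\lfloor n/2\rfloor$. By \eqref{square} and \eqref{clean}, both $J_t^L(W)$ and $J_t^R(W)$ are within $o(1)$ of $J^{L,00}_t$ as $n\to\infty$. For unit vectors $v\in L^1_t(W)$ and $v'\in R_t^2(W)$ we have
\[
2=\|J_t^Lv+v\|\le\|J_t^L-J_t^R\|+(\|J^R_t\|+1)\|v-v'\|.
\]
So the two lines are at least $e^{-Cn}$ apart at time $t$. The same then holds at time $0$, with a larger $C$.

\emph{Step 3: the case $s<3a$.} Suppose that the conclusion fails. Since $\|J_0^L(W)\|\le Ce^{2\eta n}$, for large $C_1$ we then have $\|J_t^L(W)+J_t^R(W)\|\le e^{-an}$ on $[0,n]$. Write $J^\omega=J^{L,\omega}$. By \eqref{size} and \eqref{square}, all four labels satisfy
\[
\|J^\omega_t\|\le Ce^{4\eta n+b\min(t,n-t)}.
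\]

We use the conjugation invariant form $\langle P,P'\rangle=\frac12\operatorname{tr}(PP')$ on traceless matrices. Let $J,J'$ be traceless involutions of norm at most $K$, with $|\langle J,J'\rangle|\le2$. Let $g=\exp P$, where $P$ is traceless, $\|P\|\le\delta$ and $\delta K\le1$. We claim that
\begin{equation}\label{gram}
|\langle gJg^{-1},J'\rangle-\langle J,J'\rangle|\le C\delta K.
\end{equation}
Indeed, the difference is $\langle[P,J],J'\rangle+O(\delta^2K^2)$. The first term is an alternating trilinear form on a space of dimension three. Its square is therefore a fixed multiple of the Gram determinant of $P,J,J'$, and each term of that determinant is $O(\delta^2K^2)$.

Put $c_t^\omega=\langle J_t^{00},J_t^\omega\rangle$, $t_0=\lceil n/10\rceil$ and $t_1=n-t_0$. At time $t$ the values of $B$ on the four orbits differ by at most $\e e^{-a\min(t,n-t)}$. So on $[t_0,t_1]$, as long as $|c_t^\omega|\le2$, one step in either direction changes $c_t^\omega$ by at most $Ce^{4\eta n-(a-b)n/10}$. Hence, if $c^\omega=1+o(1)$ at one end of $[t_0,t_1]$, the same holds at the other end.

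By \eqref{square} and \eqref{clean} we have, up to $o(1)$,
\[
c_{t_0}^{01}=1,\qquad c_{t_1}^{10}=1,\qquad c^{11}_{t_0}=c^{10}_{t_0},\qquad c_{t_1}^{11}=-c_{t_1}^{01}.
\]
The second and third relations give $c^{11}_{t_1}=1+o(1)$. The first and fourth give $c^{11}_{t_1}=-1+o(1)$. This is a contradiction for large $n$.
\end{proof}

\section{Analysis of cocycles with zero exponents}\label{zero}

We prove the necessity in Theorem \ref{main}(2). Let $A=A_\sigma$, with $2\log\sigma<3a$ and $\la<a$. Choose $a'<a$ and $\vartheta$ with $\max(2\la,a')<\vartheta<a+a'$. Let $y$ be the periodic point which repeats $w_0=1(10)^{k_0}$, where $k_0$ is so large that $2\log\sigma<a'|w_0|$.

Choose a neighborhood $\mathcal U$ of $A$ for which Lemma \ref{LD} holds and $\Gamma(w_0)<a'|w_0|$. Then $y$ has bounded defects, and we take it as base point. The matrix $B^{|w_0|}(y)$ is close to $\diag(\sigma,\sigma^{-1})$. We take its eigenlines as $E^1,E^2$. Suppose that $\e$ is small and $\la_+(B,\mu)=0$.

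\begin{lem}
There is $k\in\{1,2\}$ such that $L^k(w)=R^k(w)$ for every word $w$.
\end{lem}

\begin{proof}
We use Ledrappier's theorem \cite{Led} in the following form. Suppose that a log-integrable cocycle depends only on $x^+$ and has zero exponents. Then, for every invariant probability on $\Sigma\times\mathbb P^1$ which projects to $\mu$, the conditional measures $m_x$ depend only on $x^+$ on a set of full measure.

For the moment, compute defects using a small neighborhood of $B$ inside $\mathcal U$. They have exponential tails by Lemma \ref{LD}. The set $\mathcal D$ where they are all finite has full measure and contains every $\hat w$. Conjugation by $H_0^s(x,y^-x^+)$, which is log-integrable by \eqref{hol}, makes $B$ depend only on the future. Fix a $B$-invariant probability over $\mu$. By Ledrappier's theorem and its reverse, the family $m_x$ is invariant under $B$ and under both holonomies on a set of full measure.

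We extend this invariance to all of $\mathcal D$, as in \cite{V08}. Choose $\omega\in\mathcal D$ such that all the points $\omega^-w\omega^+$, in all positions, lie in that set of full measure. For $x\in\mathcal D$ put $x^{(n)}=\omega^-x_{[-n,n)}\omega^+$. The defects of these points at time $0$ are bounded in $n$. For $n'>n$, the points $x^{(n)}$ and $x^{(n')}$ are joined by two holonomies of the form $I+O(e^{-an})$. So $m_{x^{(n)}}$ converges to a measure $m'_x$. The same comparison of $f(x^{(n)})$ with $(fx)^{(n)}$ shows that $m'$ is invariant under $B$. By \eqref{hol}, holonomies are continuous where the defects are bounded, so $m'$ is invariant under them as well.

In particular $m_y'$ is fixed by $B^{|w_0|}(y)$, so it is supported in $\{E^1,E^2\}$. Its transports along any $\hat w$ from the left and from the right agree. If its support is one line, we are done.

Otherwise $J^L(w)=\pm J^R(w)$ for every $w$. Suppose that $W$ is a shortest word with the minus sign. Its length tends to infinity as $\e\to0$. Place it on $[-1,n+1)$, and return to the defects defined by $\mathcal U$. Then $D_0^-(\hat W)$ and $D_n^+(\hat W)$ are bounded, and all proper subwords have the plus sign. This contradicts Proposition \ref{rigid}.
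\end{proof}

Let $\xi^{n,n'}(x)=L_0^k(x_{[-n,n')})=R^k_0(x_{[-n,n')})$. By Lemma \ref{LD}, for almost every $x$ there is $K(x)<\infty$, independent of $B$, such that
\[
\Gamma(x_{[-n,0)}),\ \Gamma(x_{[0,n)})\le K(x)+\vartheta n\qquad(n\geq0).
\]
If $|n-n'|\le2$, the point $y^-x_{[-n,n')}y^+$ therefore has $D^\pm_0\le K(x)+(\vartheta-a')n+C$. By \eqref{hol} and \eqref{prefix}, increasing $n$ or $n'$ by one moves $\xi^{n,n'}$ by at most
\[
C\e\,e^{K(x)-(a+a'-\vartheta)n}.
\]
Hence $\xi^{n,n}(x)$ and $\xi^{n-1,n+1}(x)$ have a common limit $\xi(x)$, within $C\e e^{K(x)}$ of $\xi^{0,0}=E^k$. It follows that $B(x)\xi(x)=\xi(fx)$.

The integral $\int\log|B(x)\xi(x)|\,d\mu$ is thus a Lyapunov exponent of $B$. By bounded convergence it is close to $\pm\la$ when $\e$ is small. This contradicts $\la_+(B,\mu)=0$ and completes the proof of Theorem \ref{main}(2).

\section{Analysis of the Lyapunov exponents of $B$}\label{analysis}

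We prove Theorem \ref{lower}. Fix $a'\in(2\la,a)$, and let $\mathcal U$ be the neighborhood of $A$ given by Lemma \ref{LD} for $\vartheta=a'$. Suppose that $B\to A$ along a sequence with
\[
\la_+(B,\mu)\to(1-2\pi)\la,\qquad0<\pi\le1/2.
\]
All asymptotic notation refers to this sequence. We must reach a contradiction in case (1), and show that $\pi\le1/3$ in case (2).

Positive exponents are dense in $C^\alpha(\Sigma,SL(2,\R))$ by \cite{V08}, and $\la_+$ is upper semicontinuous. So we may assume $\la_+(B,\mu)>0$. Let $\xi_t(x)$ and $\zeta_t(x)$ be the unstable and stable Oseledets lines of $B$ at $f^tx$. Almost surely $D_t^-=o(|t|)$, so that $H_t^u\to I$ as $t\to-\infty$. Thus for almost every past, the line $\xi$ of vectors which decay backwards exists for every future and is preserved by unstable holonomies. The reversed statement holds for $\zeta$.

\subsection*{States and scales}
Fix a small $\delta>0$. Then fix $C_0$ so that $\mu(D_0^\pm>C_0)<\min(\delta^2,\pi)/4$. Call $t$ an \emph{update time} if $D_t^-\le C_0$. At an update time, replace $x_{[t,\infty)}$ by zeros, and let $X_t\in\{1,2\}$ be the index of the axis nearest to the resulting line $\xi_t$, with a fixed rule for ties. By \eqref{hol} this line is $O(\e)$-close to $\xi_t(x)$. At other times put $X_t=X_{t-1}$. Define $Y_t$ in the same way from $\zeta$ and $D^+$, with time running backwards. Then $X_t$ depends only on $x_{(-\infty,t)}$, and $Y_t$ only on $x_{[t,\infty)}$.

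Any limit of the laws of $(x,\xi_0)$ is an $A$-invariant measure over $\mu$. It is therefore a convex combination of $\mu\times\delta_{e_1}$ and $\mu\times\delta_{e_2}$. Since $\int\log|B\xi_0|\,d\mu=\la_+(B,\mu)$, the weight of $e_2$ is $\pi$. Moreover, on any fixed interval of times all the $\xi_t$ are near the same axis with probability tending to $1$. The same argument applies to $\zeta$. Hence
\[
\mu(X_0=2)\to\pi,\quad\mu(Y_0=1)\to\pi,\quad
\theta:=\mu(X_0\ne X_1)+\mu(Y_0\ne Y_1)\to0.
\]
By ergodicity $\theta>0$. Set
\[
\ell=\lceil\log^3(1/\theta)\rceil,\qquad m=\ell^3,\qquad N=m^3.
\]
An event is \emph{rare} if its measure is at most $\theta^{1-o(1)}$. It is \emph{negligible} if its measure is at most $\theta^{1+c}$ for some fixed $c>0$. Both classes are closed under unions of $N^C$ translates. The intersection of two independent rare events is negligible.

Call $x$ \emph{typical} if the following conditions hold in the range $|t|\le\theta^{-2}$.
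\begin{itemize}
\item $D_t^\pm\le\ell$.
\item On each interval of length at least $\ell$, the average of $\phi$ is within $\delta/2$ of $\la$.
\item On each such interval, the times with $\max D^\pm_t>C_0$ have proportion at most $\delta^2$.
\end{itemize}
The atypical points have measure at most $\theta^{-C}e^{-c\sqrt\ell}\le\theta^{10}$. To see this for the last condition, restrict the suprema defining $D_t^\pm$ to words of length at most $\sqrt\ell$. By Lemma \ref{LD} this changes them with probability $O(e^{-c\sqrt\ell})$. Then apply Hoeffding's inequality along arithmetic progressions of step about $2\sqrt\ell$.

Along consecutive update times with $X=k$, the $k$th coordinate of a vector in $\xi$ is comparable to its length. It is multiplied at each step by $(1+O(\e))e^{\pm\phi}$. Each other step costs a bounded factor. For typical points and $t'-t\ge\ell$ we conclude:
\begin{equation}\label{growth}
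\text{if $X=k$ on $[t,t']$, then}\quad
\Big|\frac{\log|B_{t,t'}\xi_t|}{t'-t}-(-1)^{k-1}\la\Big|\le\delta.
\end{equation}
The same holds for $Y$ and $\zeta$.

\subsection*{The base point}
A \emph{long run} is a maximal interval of constancy of length at least $N$. Let $\theta'\le\theta$ be the frequency of long runs with $X=2$ plus the frequency of long runs with $Y=1$.

Let $\Omega^-$ be the set of pasts for which $D_0^-\le C_0$, $X=2$ on $[-N,0]$, and $\rho(\xi_0,e_2)\le1/100$ for every future. Since $N\theta\to0$, its measure is eventually at least $\pi/2$. Define a set of futures $\Omega^+$ by time reversal. Given $y\in\Omega^-\times\Omega^+$, call a word $w$ of length $j\le2N$ \emph{straight} if, when it is placed on $[0,j)$, the point $\hat w$ is typical and has
\[
X=2\text{ on }[0,N^2],\qquad Y=1\text{ on }[j-N^2,j].
\]

If $y$ and $w$ are independent and random, the law of $\hat w$ is at most $C\mu$. If $w$ is not straight, then $\hat w$ is atypical, or one of the long runs counted by $\theta'$ has an endpoint within $O(N^2)$ of the origin. This has probability at most $CN^2(\theta'+\theta^{10})$. By Markov's inequality we can therefore fix $y$ with the following two properties. First,
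\begin{equation}\label{straight}
\mu(x_{[0,j)}\text{ is not straight})\le N^4(\theta'+\theta^{10})\qquad(0\le j\le2N).
\end{equation}
In particular the empty word is straight. Second, the event
\begin{equation}\label{persist}
\{x:\ x^-y^+\text{ is atypical, or has $X$ nonconstant on }[-3N,3N]\}
\end{equation}
and its time reverse are rare.

We use this base point, with $E^1=\zeta_0(y)$ and $E^2=\xi_0(y)$. Then $L_t^2(w)=\xi_t(\hat w)$ and $R^1_t(w)=\zeta_t(\hat w)$.

Let $w$ be straight and placed on $[0,j)$. By \eqref{growth}, the $\lfloor N^2/2\rfloor$ steps after time $j$ contract $L_j^2(w)$ by $e^{-cN^2}$. They also contract $R_j^2(w)$ by such a factor, because it is the image of $\xi_0(y)$ under a stable holonomy. By \eqref{det} and time reversal,
\begin{equation}\label{match}
\rho(L^k_t(w),R_t^k(w)),\ \|J_t^L(w)-J_t^R(w)\|\le e^{-cN^2}\qquad(|t|\le4N).
\end{equation}
In particular, on intervals of length at least $\ell$ inside a straight word, $L^1$ and $R^1$ are expanded exponentially, while $L^2$ and $R^2$ are contracted exponentially.

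\begin{lem}\label{cone}
Let $x$ be typical, $|t_0|\le N$, and $t+\ell^2\le t'\le t_0+2N$. Suppose either that $t\ge t_0+\ell^2$, or that $t=t_0$ and $D_t^\pm\le C_0$. If all subwords of $x_{[t_0,t')}$ are straight and $X_t=1$, then $X_{t'}=1$.
\end{lem}

\begin{proof}
Move $t$ and $t'$ back, by at most $\ell$, to the latest update times. Let $w=x_{[t_0,t')}$. By \eqref{match}, the lines $L^k_{t'}(w)$ are near the axes. So are the lines $L_t^k(w)$, by \eqref{match} for $x_{[t_0,t)}$, together with \eqref{prefix} and $D_t^-(\hat w)\le2C_0$. Between these times $L^1$ is expanded and $L^2$ is contracted. So $B_{t,t'}(\hat w)$ sends slopes in $[-3,3]$ to slopes in $[-1/3,1/3]$.

We pass from $\hat w$ to $x$ by changing first the coordinates from $t'$ on, and then those before $t_0$. By \eqref{hol} and its reverse, both holonomies are $I+O(\e)$ at the times $t$ and $t'$. The lemma follows.
\end{proof}

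By stationarity, $\mu(X_0\ne X_k)=2\mu(X_0=1,X_k=2)$. For $k=\ell^2$ and $k=\ell^2+1$, the lemma and \eqref{straight} bound this by $N^C(\theta'+\theta^{10})$. Now $X_0\neq X_1$ implies that $X_{\ell^2+1}$ differs from $X_0$ or from $X_1$. The same argument applies to $Y$. Thus $\theta\le N^C(\theta'+\theta^{10})$, which gives
\begin{equation}\label{theta}
\theta'\ge\theta^{1+o(1)}.
\end{equation}

\subsection*{Peaks and valleys}
Put $W=x_{[-N,N)}$, $L^k=L_0^k(W)$ and $R^k=R_0^k(W)$. Let $r=\lfloor c_0N\rfloor$. For small $c_0>0$, the matrices $B_{t,t'}$ with $|t|,|t'|\le r$ have norm at most $e^{aN/8}$. They also differ by at most $e^{-aN/2}$ at any two points which agree on $[-N,N)$.

\begin{lem}\label{capture}
There is a rare event $\mathsf E^-$, depending only on $x_{(-\infty,-m)}$, outside which $X$ has a constant value $i$ on $[-2N,-m]$ and
\[
\rho(\xi_0,L^i)\le e^{-cN},\qquad\rho(L^1,L^2)\ge e^{-Cm},\qquad|B_{0,-r}(x)L^1|\le e^{-cN}.
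\]
There is a rare event $\mathsf E^+$, depending only on $x_{[m,\infty)}$, outside which $Y$ has a constant value $j$ on $[m,2N]$ and
\[
\rho(\zeta_0,R^j)\le e^{-cN},\qquad\rho(R^1,R^2)\ge e^{-Cm},\qquad|B_{0,r}(x)R^2|\le e^{-cN}.
\]
\end{lem}

\begin{proof}
Let $x'=x_{(-\infty,-m)}y^+$ and $w=x_{[-N,-m)}$. Let $\mathsf E^-$ be the event that $w$ is not straight or that $f^{-m}x$ lies in \eqref{persist}. Suppose that it does not occur.

By \eqref{growth}, $\xi_{-m}(x')$ is contracted by $e^{-cN}$ along $x'$, backwards to time $-r$ if $i=1$ and forwards to time $r$ if $i=2$. By straightness and \eqref{match}, the same is true of $L^i_{-m}(w)$ along $\hat w$. These two points agree on $[-N,\infty)$. So \eqref{det} shows that the two lines are $e^{-cN}$-close. Now
\[
\xi_{-m}(x)=H_{-m}^u(x',x)\,\xi_{-m}(x'),\qquad
L^k_{-m}(W)=H_{-m}^u(\hat w,\hat W)L_{-m}^k(w).
\]
These holonomies have norm at most $e^{C\ell}$. By \eqref{hol} with $t=-r$, they differ by at most $e^{-cN}$. Iterating $m$ further steps gives the first estimate.

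The second estimate holds because the lines $L^k_{-m}(w)$ are near the axes. The third follows from the backward contraction of $L^1(w)$, since $H^u_{-r}(\hat w,\hat W)$ also has norm at most $e^{C\ell}$. Time reversal gives $\mathsf E^+$.
\end{proof}

Say that $0$ is a \emph{kink} if each of $x_{[-N,m)}$ and $x_{[-m,N)}$ has a subword which is not straight. These two conditions are rare, and are independent of $\mathsf E^+$ and of $\mathsf E^-$ respectively. So the event that $0$ is a kink and $\mathsf E^-\cup\mathsf E^+$ occurs is negligible. A kink is a
\[
\text{\emph{peak} if }\rho(L^1,R^2)\le e^{-\sqrt N},\qquad
\text{\emph{valley} if }\rho(L^2,R^1)\le e^{-\sqrt N}.
\]
These events depend only on $W$. We define them at other times by translation.

\begin{lem}\label{few}
Under either hypothesis of Theorem \ref{lower}, the event that $0$ is both a peak and a valley is negligible. In case (1), the event that $0$ is a peak is negligible.
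\end{lem}

\begin{proof}
Among the subwords of $W$ which are not straight, let $i^*$ be the largest left endpoint and $j^*$ the smallest right endpoint. At a kink, $i^*\ge-m$ and $j^*\le m$. Put $n=j^*-i^*-2$, and let $c_1>0$ be small.

Suppose first that $n\le c_1\log(1/\theta)$. Then $W$ has two subwords which are not straight and which share at most $k=c_1\log(1/\theta)+2$ positions. Condition on the shared letters. For given positions, this shows that the probability is at most $\min(p,1-p)^{-k}\theta^{2-o(1)}$. For small $c_1$ this case is negligible.

Suppose now that $n>c_1\log(1/\theta)$. Apply Proposition \ref{rigid} with $[i^*+1,j^*-1]$ in place of $[0,n]$. Condition \eqref{clean} holds by \eqref{match}. Transported to time $0$, the conclusion would give a lower bound $e^{-Cm}>e^{-\sqrt N}$, which is false on the event in question. So one of the two hypotheses on defects fails. Hence
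\[
\max\{D^-_{i^*}(x),D^+_{j^*}(x)\}\ge\eta c_1\log(1/\theta)-C.
\]
At a given position, such a value of $D^-$ has probability at most $\theta^c$. It is independent of the rare event that a word which is not straight starts there. The same applies to $D^+$ and right endpoints. Summing over positions completes the proof.
\end{proof}

\begin{lem}\label{many}
The probability that $0$ is a peak is at least $\theta^{1+o(1)}$.
\end{lem}

\begin{proof}
By time reversal we may assume that long runs with $X=2$ have frequency at least $\theta'/2$. The event that such a run ends at $-1$ depends only on the past. It implies $X_0=1$ and $D_0^-\le C_0$. Independently, with probability at least $1/2$, we have $D_0^+\le C_0$ and all subwords of $x_{[0,2N)}$ are straight. For typical $x$, Lemma \ref{cone} then gives $X=1$ on $[\ell^2,2N]$.

So in the sequence of long runs of $X$, passages from $2$ to $1$ have frequency at least $c\theta'$ per unit time. The same is then true of passages from $1$ to $2$.

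Suppose that a long run of $2$'s starts at $0$, that the previous long run consists of $1$'s, and that $x$ is typical. Lemma \ref{cone}, with $(t_0,t,t')=(-m,-1,\ell^2)$, shows that $0$ is a kink. Outside a negligible event, neither of $\mathsf E^\pm$ occurs. The interval $[-2N,-m]$ then lies in the previous long run, so $i=1$ and $\rho(\xi_0,L^1)\le e^{-cN}$. Both $\xi_0$ and $R^2$ are contracted by $B_{0,r}$ by a factor $e^{-cN}$, so $\rho(\xi_0,R^2)\le e^{-cN}$. Thus $0$ is a peak, and the lemma follows from \eqref{theta}.
\end{proof}

In case (1) these two lemmas contradict each other. This proves Theorem \ref{lower}(1).

\subsection*{The bound $\pi\le1/3$}
We now assume case (2). Put $\Theta_t=-\log\rho(\xi_t,\zeta_t)$. By \eqref{det},
\begin{equation}\label{angle}
\Theta_{t'}-\Theta_t=\log|B_{t,t'}\xi_t|+\log|B_{t,t'}\zeta_t|.
\end{equation}
We will see that while $\Theta$ is large, it moves at speed about $2\la$ and reverses direction exactly at peaks and valleys.

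Call $t$ \emph{singular} if it is a kink, or if neither $X$ nor $Y$ is constant on $[t,t+\ell+1]$. The event that $0$ is singular lies in a rare event depending on $x_{(-\infty,m)}$. It also lies in one depending on $x_{[-m,\infty)}$. Using independence and Lemma \ref{few}, we see that the following holds at a given time $t$ outside a negligible event.
\begin{itemize}
\item[($*$)] If $t$ is singular, then $f^tx\notin\mathsf E^-\cup\mathsf E^+$, no $t'$ with $2m\le|t'-t|\le N^3$ is singular, and $t$ is not both a peak and a valley.
\end{itemize}

A \emph{turn} is a peak or valley with no peak or valley among the preceding $2m$ times. Let $q$ be the probability that $0$ is a turn. By Lemma \ref{many} and ($*$), $q=\theta^{1+o(1)}$. Along a subsequence, the proportions of turns which are peaks and valleys tend to $g$ and $1-g$, for some $g\in[0,1]$.

A turn at $t$ depends only on $x_{[t-2N,t+N)}$. Turns at two given distinct times have probability at most $\theta^{2-o(1)}$. By the Chen--Stein bound \cite{AGG}, the probability that $k$ consecutive times contain no turn differs from $e^{-qk}$ by at most $CkN(q^2+\theta^{2-o(1)})$. This error tends to $0$ when $k=O(1/q)$.

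Fix a large $M$. With probability tending to $1$, the point $x$ is typical and ($*$) holds for all $|t|\le3M/q$. We consider only such $x$ and $t$. Let $G_t=1$ if $|B_{t,t+\ell}\xi_t|\ge1$, and $G_t=2$ otherwise. We claim that if $\Theta_t\ge N$, then the following hold.
\begin{itemize}
\item[(a)] If $t$ is not singular, then $G_t=G_{t+1}$ and
\[
\Theta_{t+\ell}-\Theta_t=(-1)^{G_t-1}(2\la+O(\delta))\ell.
\]
\item[(b)] If $t$ is singular, put $i=X_{t-2N}$ and $j=Y_{t+2N}$. Then $G=i$ on $[t-9m,t-2m]$ and $G=j$ on $[t+2m,t+9m]$.
\item[(c)] A kink $t$ is a peak exactly when $(i,j)=(1,2)$. It is a valley exactly when $(i,j)=(2,1)$.
\item[(d)] If $t$ is singular but is not a kink, then $G_t=G_{t+1}$.
\end{itemize}

Within $10m$ steps of $t$, the lines $\xi$ and $\zeta$ are $e^{-N/2}$-close, so they have nearly the same growth over $\ell$ steps. Thus (a) and (b) follow from \eqref{growth} and \eqref{angle}.

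For (c) and (d) take $t=0$. Lemma \ref{capture} gives $\rho(L^i,R^j)\le e^{-cN}$, so each of the two pairs in (c) gives the stated type. If $i=j$, a peak or a valley would force $\rho(L^1,L^2)$ or $\rho(R^1,R^2)$ to be at most $2e^{-\sqrt N}$, contrary to that lemma. Since $0$ is not of both types, (c) follows.

For (d), suppose that $w=x_{[-N,m)}$ is straight. By \eqref{hol}, \eqref{prefix} and Lemma \ref{capture}, the line $\xi_0$ is $e^{-cm}$-close to $L_0^i(w)$. On both $[0,\ell]$ and $[1,\ell+1]$, the latter line is expanded exponentially if $i=1$ and contracted exponentially if $i=2$. Since $m=\ell^3$, the same is true of $\xi$ along $x$, and $G_0=G_1$. If instead $x_{[-m,N)}$ is straight, use $\zeta$ and $R^j$. This proves the claim.

Singular times form clusters of diameter less than $2m$, which are at least $N^3$ apart. By (a)--(d), as long as $\Theta\ge N$, the value of $G$ is the same on both sides of a cluster without a turn. It passes from $1$ to $2$ across a peak, and from $2$ to $1$ across a valley. Crossing a cluster changes $\Theta$ by $O(m)$.

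Consider now the event $X_0=Y_0=2$. By independence its probability tends to $\pi(1-\pi)$. After discarding a set of measure $o(1)$, we have $X=Y=2$ on $[-N^2,N^2]$, with no singular time there. Then $G_0=2$. Since $\Theta_{N^2}\geq0$, \eqref{growth} and \eqref{angle} give $\Theta_0\ge cN^2$. Let $-t_1>-t_2$ be the last two turns before $0$. We may assume $t_2\le M/q$, at the cost of an error which tends to $0$ as $M\to\infty$.

Follow $\Theta$ backwards from $0$. It grows at rate $2\la+O(\delta)$ until time $-t_1$, which must be a peak. Beyond that time $G=1$ outside clusters, and $\Theta$ falls at rate $2\la+O(\delta)$. So, with $\gamma=1-C\delta$, it stays above $N$ at least back to time $-\min(t_2,(1+\gamma)t_1)-2N$. There are two possibilities.
\begin{itemize}
\item $t_2>(1+\gamma)t_1$. Then $X=1$ at one of the $N$ times following $-(1+\gamma)t_1$, by \eqref{growth}. For given $t_1$, this last condition has probability $1-\pi+o(1)$.
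\item $t_2\le(1+\gamma)t_1$. Then $-t_2$ is a valley and $X_{-t_2-2N}=2$.
\end{itemize}

Fix $t_1$ in the first case, and both $t_1$ and $t_2$ in the second. We have one condition on $X$, one or two prescribed turns, two intervals without turns, and the condition $Y_0=2$. After shortening the intervals by $O(N)$, these conditions depend on disjoint sets of coordinates. We multiply their probabilities and sum over the times, with $u=qt_1$ and $v=q(t_2-t_1)$. Letting $B\to A$ and then $M\to\infty$, we obtain
\begin{align*}
\pi(1-\pi)&\le g(1-\pi)^2\int_0^\infty e^{-(1+\gamma)u}\,du
+g(1-g)\pi(1-\pi)\iint_{0<v<u}e^{-u-v}\,du\,dv\\
&=\frac{g(1-\pi)^2}{1+\gamma}+\frac{g(1-g)\pi(1-\pi)}2
\ \le\ \frac{(1-\pi)^2}{1+\gamma}.
\end{align*}
The last step uses $g\pi\le1-\pi$ and $\gamma\le1$. Hence $\pi\le1/(2+\gamma)$, and letting $\delta\to0$ gives $\pi\le1/3$. This proves Theorem \ref{lower}(2).

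For $A=A_\sigma$ we have $\max|\phi|=\log\sigma$, and $2\la<a$ means $\sigma^{4p-2}<2^\alpha$. Theorem \ref{lower} therefore supplies the lower bounds in Theorem \ref{main}(1), which completes the proof of Theorem \ref{main}.

\end{document}
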